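\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\INC}{\mathit{INC}}
\newcommand{\DEC}{\mathit{DEC}}

\title{A short proof of the four-neuron boundary for universality\\
in spiking neural P systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Neary proved that the smallest universal spiking neural P system with extended
rules has exactly 4 neurons, and that the number drops to exactly 3 when the
output technique is generalised. We give a short proof of these results. Our
universal system has no control neuron. Three mutually connected neurons each
store one counter together with the current instruction, and a fourth filters
the output. All rules of the first three neurons have one form, and a single
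identity describes their effect during input, simulation and output. The system
is deterministic, uses no delays, and simulates any 3-counter machine at one
timestep per instruction. It therefore does the work of both Neary's 4-neuron
system and his 5-neuron system. For the lower bounds we give a compact version
of his counting argument.
\end{abstract}

\section{Introduction}

Spiking neural P systems (SN P systems) were introduced and proved universal by
Ionescu, P\u{a}un and Yokomori~\cite{IPY}. With extended rules, which let a
neuron emit several spikes at once, universality was achieved with 49 neurons by
P\u{a}un and P\u{a}un~\cite{PP}, with 41 by Zhang, Zeng and Pan~\cite{ZZP}, and
with 10 by Pan and Zeng~\cite{PZ}. Neary~\cite{N09} found the exact minimum. He
simulated 2-counter machines in linear time with 4 neurons (and 3-counter
machines with 5), and showed that systems with 3 neurons can be simulated in
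non-deterministic logarithmic space. He also showed that the minimum becomes 3
if the output neuron may fire an unbounded number of times. Here we prove all of
these results of Neary, with the same input words and time bounds. His
17-neuron system with standard rules is a separate result, which we do not
treat.

The long part of the proof in~\cite{N09} is the upper bound. There the counter
neurons report to a control neuron, which replies with the next instruction.
Input and output have rules of their own, and correctness is checked by tracing
the spike counts through input, increment, both cases of decrement, and halting.
The trace is given for the 5-neuron system, and the 4-neuron system is specified
by a second table of rules.

We avoid the control neuron and the traces as follows. Join three neurons in
both directions. If each consumes $6M$ spikes and emits $3M$, their contents do
not change. If one of them consumes $u$ fewer, it alone gains $u$ spikes. If it
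consumes $d$ fewer and also emits $d$ more, all three gain $d$. So in one
timestep a neuron can update its own counter, using $u$, and move all three
neurons to a new instruction, using $d$. Input and output are then handled by
ordinary loops added to the simulated program, together with one type of rule
that leaves a loop when an input spike arrives. Table~\ref{tab:compare} compares
the constructions.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|c}
number of & counters & timesteps per & rule & source\\
neurons & simulated & instruction & schemes & \\ \hline
5 & 3 & 2 & 44 & Neary~\cite{N09}\\
4 & 2 & 2 & 34 & Neary~\cite{N09}\\
3\ddag & 2 & 2 & 27 & Neary~\cite{N09}\\
\textbf{4} & \textbf{3} & \textbf{1} & \textbf{15} &
\textbf{Section~\ref{sec:upper}}\\
\textbf{3}\ddag & \textbf{3} & \textbf{1} & \textbf{13} &
\textbf{Section~\ref{sec:lower}}\\ \hline
\end{tabular}
\caption{Universal extended SN P systems; \ddag\ marks generalised output. A
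rule scheme is counted once for each neuron that uses it. Our 15 are copies of
the 7 schemes in Table~\ref{tab:rules}.}
\label{tab:compare}
\end{table}

Several ingredients are borrowed. Representing an instruction by a number of
spikes in a small universal system goes back to Neary~\cite{N08}; see
also~\cite{PZ}. Keeping a copy of that number in every counter neuron, using the
output neuron as a filter, and the counting argument for the lower bound all
come from~\cite{N09}. Alhazov, Freund, Oswald and Slavkovik~\cite{AFOS} gave
easy universality proofs for a more liberal model, in which a neuron can send
different numbers of spikes to different neighbours. That is not allowed here.
Neary's theorem also appears in~\cite{N10,N15}, and the latter paper lowers the
bound for standard rules to 7 neurons. We have not had access to the texts of
these two papers. Our comparisons therefore refer to~\cite{N09}, and we claim no
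priority for the fact that 4 neurons suffice for 3 counters.

Sections~\ref{sec:snp} and~\ref{sec:cm} define SN P systems and counter
machines. Section~\ref{sec:upper} constructs the 4-neuron system.
Section~\ref{sec:lower} proves that it is the smallest possible and then treats
generalised output.

\section{SN P systems}\label{sec:snp}

We work in the model of~\cite{N09}.

\begin{defn}[Extended SN P system]
An extended SN P system $\Pi$ consists of neurons $\sigma_1,\dots,\sigma_r$, a
set of synapses $(i,j)$ with $i\ne j$, and a choice of input neuron and output
neuron. Each neuron has an initial number of spikes and finitely many rules of
two kinds.
\begin{enumerate}
\item A \emph{firing rule} $E/s^b\to s^p;\delta$ has a regular expression $E$
over $\{s\}$, integers $b\ge p\ge1$ and a delay $\delta\ge0$. It is applicable
when the neuron holds $y\ge b$ spikes and $s^y\in L(E)$.
\item A \emph{forgetting rule} $s^e\to\lambda$, with $e\ge1$, is applicable when
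the neuron holds exactly $e$ spikes. We require $s^e\notin L(E)$ for every
firing rule of the same neuron.
\end{enumerate}
\end{defn}

The input is a binary word $w$. Timestep $\tau=1,2,\dots$ begins with a spike
entering the input neuron if the $\tau$th symbol of $w$ is 1. Then every neuron
that has an applicable rule applies one, chosen non-deterministically. A
forgetting rule empties the neuron. A firing rule removes $b$ spikes and, at
timestep $\tau+\delta$, sends $p$ spikes along each outgoing synapse. The
receivers can use them from the following timestep. While a neuron waits out a
delay it applies no other rule, and spikes sent to it are lost. We omit $\delta$
when it is $0$, and omit $E$ when it is $s^b$.

The input is \emph{standard} if the number of 1s in $w$ is bounded by a
constant, and \emph{generalised} if $w$ is arbitrary. The output is
\emph{standard} if the output neuron applies at most a constant number of firing
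rules in a run, and we call each such application a \emph{signal}. With
\emph{generalised} output there is no such bound, and an application is a signal
only if its $p$ equals a fixed number.

A run \emph{ends} when $w$ has been read and either no rule is applicable or
pending, or a prescribed constant number of signals has been given (two, in our
constructions). Its output $\Pi(w)$ is the time between the first two signals.
This interval cannot be 0, so a run that ends with fewer than two signals is
given the output 0. If no run ends, $\Pi(w)$ is undefined.

Let $\phi_0,\phi_1,\dots$ be a G\"odel enumeration of the partial recursive
functions of some fixed arity.

\begin{defn}[Universal SN P system]\label{def:universal}
$\Pi$ is universal if there are total recursive functions $f$ and $g$ with
$\phi_x(\bar y)=f(\Pi(g(x,\bar y)))$ for all $x$ and $\bar y$, each side being
defined exactly when the other is.
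\end{defn}

\section{Counter machines}\label{sec:cm}

\begin{defn}[Counter machine]
A counter machine has counters $c_1,\dots,c_z$ holding natural numbers, and
finitely many labelled instructions, including an initial instruction and a halt
instruction. Each instruction other than the halt instruction has one of two
forms.
\begin{itemize}
\item $q_i:\INC(j),q_l$ adds 1 to $c_j$ and goes to $q_l$.
\item $q_i:\DEC(j),q_l,q_k$ subtracts 1 from $c_j$ and goes to $q_l$ if $c_j$ is
positive, and goes to $q_k$ otherwise.
\end{itemize}
The inputs $x_1,\dots,x_a$, where $1\le a\le z$, are placed in $c_1,\dots,c_a$,
and the other counters start at 0. The result is the value of a designated
counter $c_m$ on halting.
\end{defn}

As in~\cite{N09}, universality comes from Minsky's
theorem~\cite[Chapter~14]{Minsky}: there are a 2-counter machine with one input
and total recursive functions $f$ and $g\ge1$ such that the machine halts on
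input $g(x,\bar y)$ exactly when $\phi_x(\bar y)$ is defined, and its result
$x_o$ then satisfies $f(x_o)=\phi_x(\bar y)$.

\section{A small universal SN P system}\label{sec:upper}

\begin{theorem}\label{thm:upper}
Let $C$ be a counter machine with at most 3 counters. There is a deterministic
extended SN P system $\Pi_C$ with 4 neurons, no delays, and standard input and
output, which behaves as follows on the word $10^{x_1-1}1\cdots0^{x_a-1}1$, for
all $x_1,\dots,x_a\ge1$. If $C$ halts on input $(x_1,\dots,x_a)$ after $t$ steps
with result $x_o$, then $\Pi_C$ outputs $x_o$ in time
$t+x_1+\dots+x_a+x_o+O(1)$. Otherwise $\Pi_C$ runs forever without a signal. In
particular, $\Pi_C$ is universal when $C$ is Minsky's machine.
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,thick,neuron/.style={circle,draw}]
\node[neuron] (a) at (0,0) {$\sigma_1$};
\node[neuron] (b) at (2.4,0) {$\sigma_2$};
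\node[neuron] (c) at (1.2,1.6) {$\sigma_3$};
\node[neuron] (d) at (4.4,0) {$\sigma_4$};
\node (i) at (-1.9,0) {input};
\node (o) at (6.4,0) {output};
\draw[<->] (a)--(b); \draw[<->] (b)--(c); \draw[<->] (a)--(c);
\draw[->] (i)--(a); \draw[->] (b)--(d); \draw[->] (d)--(o);
\end{tikzpicture}
\caption{The system $\Pi_C$, drawn for $m=2$. Neuron $\sigma_j$ stores counter
$c_j$ for $j=1,2,3$.}
\label{fig:system}
\end{figure}

\begin{proof}
Join every two of $\sigma_1,\sigma_2,\sigma_3$ by synapses in both directions,
and add a synapse from $\sigma_m$ to $\sigma_4$. The input neuron is $\sigma_1$
and the output neuron is $\sigma_4$ (Figure~\ref{fig:system}).

\subsection{Encoding of a configuration and rules of $\Pi_C$}

We may assume that $C$ has exactly 3 counters and does not start at its halt
instruction. Label its instructions $q_{2a},\dots,q_h$, with $q_{2a}$ initial
and $q_h$ the halt instruction, so that $h>2a$. Extend $C$ to a program $C'$ by
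adding a loop for each input and replacing the halt instruction by a countdown:
\begin{gather*}
q_{2j-2}:\INC(j),q_{2j-2}\qquad(1\le j\le a),\\
q_h:\DEC(m),q_{2h},q_{3h},\qquad
q_{2h}:\DEC(m),q_{2h},q_{3h},\qquad
q_{3h}:\text{halt}.
\end{gather*}
Put $M=4h$, which exceeds every label. The configuration $(q_i;y_1,y_2,y_3)$ of
$C'$ is \emph{encoded} by $8M+My_j+i$ spikes in $\sigma_j$, for $j=1,2,3$. The
expressions
\[
E_i=s^{8M+i}(s^M)^*,\qquad E_i^+=s^{9M+i}(s^M)^*,\qquad E_i^0=s^{8M+i}
\]
thus recognise the label $i$ together with any counter value, a positive value
and the value zero, respectively. For integers $u,d$ with $|u|,|d|\le M$, write
\[
[E;u,d]\qquad\text{for the rule}\qquad E/s^{6M-u-d}\to s^{3M+d}.
\]
Since $1\le 3M+d\le 6M-u-d\le 8M$, this is a legal firing rule, and a neuron
that matches one of the above expressions has enough spikes to apply it.

Suppose that in some timestep each $\sigma_j$, $j=1,2,3$, applies such a rule,
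with parameters $u_j,d_j$. Then the number of spikes in $\sigma_j$ changes by
\begin{equation}\label{eq:key}
-(6M-u_j-d_j)+\sum_{j'\in\{1,2,3\}\setminus\{j\}}(3M+d_{j'})
\;=\;u_j+(d_1+d_2+d_3).
\end{equation}

The rules of $\Pi_C$ are listed in Table~\ref{tab:rules}. Initially
$\sigma_1,\sigma_2,\sigma_3,\sigma_4$ hold $8M-1$, $8M$, $8M$ and $0$ spikes.
The system is deterministic, because the languages $L(E_i)$ with $0\le i<M$ are
disjoint, $L(E_i^+)$ and $L(E_i^0)$ partition $L(E_i)$, and the odd numbers
below $2a$ are not labels.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|ll|l}
neuron & \multicolumn{2}{l|}{rule} & included for each\\ \hline
$\sigma_j$ & (R1) & $[E_i;M,l-i]$ & $q_i:\INC(j),q_l$ in $C'$\\
$(j=1,2,3)$ & (R2) & $[E_i^+;-M,l-i]$ & $q_i:\DEC(j),q_l,q_k$ in $C'$\\
 & (R3) & $[E_i^0;0,k-i]$ & $q_i:\DEC(j),q_l,q_k$ in $C'$\\
 & (R4) & $[E_i;0,0]$ & $q_i$ in $C'$ acting on a counter other than $c_j$\\
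\hline
$\sigma_1$ also & (R5) & $[E_i;-1,2]$ & $i=1,3,\dots,2a-1$\\ \hline
$\sigma_4$ & (R6) & $s^e\to\lambda$ & $e$ with $1\le e<3M+h$\\
 & (R7) & $s^e\to s$ & $e$ with $3M+h\le e\le4M$\\ \hline
\end{tabular}
\caption{The rules of $\Pi_C$.}
\label{tab:rules}
\end{table}

\subsection{$\Pi_C$ simulating an instruction}

Suppose that $(q_i;y_1,y_2,y_3)$ is encoded when the rules are chosen, and that
$q_i$ acts on $c_j$. Then $\sigma_j$ applies whichever of (R1)--(R3) fits $q_i$
and $y_j$, and the other two counter neurons apply (R4). In the rule of
$\sigma_j$, the parameter $u$ is $M$ times the change in $c_j$, and $d$ is the
change in the label. By~\eqref{eq:key}, $d$ is added to all three neurons and
$u$ to $\sigma_j$ alone. Hence this one timestep produces the encoding of the
next configuration of $C'$.

\subsection{Reading input into $\Pi_C$}

Input spikes arrive at the timesteps $\tau_j=1+x_1+\dots+x_j$, for
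$0\le j\le a$. The spike at $\tau_0=1$ completes the encoding of $(q_0;0,0,0)$,
so the loop $q_0$ is executed in timesteps $1,\dots,x_1$. The spike at $\tau_1$
makes $\sigma_1$ match $E_1$, so it applies (R5) in place of (R1).
By~\eqref{eq:key}, $u=-1$ cancels the input spike and $d=2$ advances the label
in all three neurons. This gives $(q_2;x_1,0,0)$.

For $2\le j\le a$, neuron $\sigma_j$ applies (R1) for the loop $q_{2j-2}$ in
each of the $x_j$ timesteps $\tau_{j-1}+1,\dots,\tau_j$. In the last of these,
$\sigma_1$ matches $E_{2j-1}$ and applies (R5) in place of (R4), which again
cancels the input spike and adds 2 to the label. So after timestep $\tau_a$ the
system encodes the initial configuration of $C$.

\subsection{Halting}

Neuron $\sigma_4$ receives at most $4M$ spikes at a time and uses them all up in
the next timestep. It fires exactly when, in the previous timestep, $\sigma_m$
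applied a rule with $d\ge h$. Until $q_h$ is reached, every $d$ is 0, 2 or a
difference of two labels in $\{2a,\dots,h\}$, and so is less than $h$. Thus if
$C$ never halts, $\Pi_C$ runs forever without a signal.

Otherwise $q_h$ is executed at timestep $T=\tau_a+t+1$. If $x_o\ge1$, the label
goes from $h$ to $2h$ at timestep $T$, stays there while $c_m$ is emptied, and
goes from $2h$ to $3h$ at timestep $T+x_o$. So $\sigma_m$ uses $d=h$ at these
two timesteps and $d=0$ between them, and $\sigma_4$ fires exactly at $T+1$ and
$T+x_o+1$. If $x_o=0$, the label goes directly to $3h$, with $d=2h$, and
$\sigma_4$ fires once. No rule matches the label $3h$. In both cases the run
therefore ends with output $x_o$ after
$T+x_o+1=t+x_1+\dots+x_a+x_o+3$ timesteps.
\end{proof}

Three counters with $a=2$ give Theorem~1 of~\cite{N09} with one neuron fewer.
Two counters with $a=1$ give its Theorem~2.

\section{Lower bounds for small universal SN P systems}\label{sec:lower}

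The next proof follows Neary's~\cite{N09}. Where he tracks the output neuron
with an automaton that moves forwards and backwards, we use a threshold and a
remainder.

\begin{theorem}\label{thm:lower}
Let $\Pi$ be an extended SN P system with at most 3 neurons, generalised input
and standard output. Then a non-deterministic Turing machine simulates $\Pi$ on
inputs of length $n$ in space $O(\log n)$. Consequently $\Pi$ is not universal.
\end{theorem}

\begin{proof}
Adding isolated neurons if necessary, let the neurons be
$\sigma_1,\sigma_2,\sigma_3$, where $\sigma_3$ is the output neuron and applies
at most $v$ firing rules. Any of the three may be the input neuron. Let $B$
bound the number of spikes that a rule removes. Unary regular languages are
ultimately periodic, so there are constants $K>B$ and $P\ge1$ such that, in a
neuron holding $y\ge K$ spikes, the applicable rules depend only on
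$y\bmod P$. None of them is a forgetting rule, since $K>B$.

Let $N$ count the spikes held by $\sigma_1$ and $\sigma_2$, together with those
they are waiting to emit after a delay. A firing rule in either neuron removes
$b$ spikes and passes at most $p\le b$ to the other. So only the input and
$\sigma_3$ can increase $N$, and $N$ never exceeds its initial value by more
than $n+2vB$. The machine stores the contents of $\sigma_1$ and $\sigma_2$ in
binary, in space $O(\log n)$.

Once $\sigma_3$ holds at least $K+vB$ spikes, it never falls below $K$. Indeed,
while it holds at least $K$ it can use only firing rules, and these remove at
most $vB$ spikes in the whole run. So the machine stores the content of
$\sigma_3$ exactly until it first reaches $K+vB$ or more, and modulo $P$ from
then on. This fits in the finite control, as do the pending delayed rules and
the bounded count of signals.

These data determine the possible next moves of $\Pi$ and whether its run has
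ended. For each timestep the machine reads the next input symbol, if any,
chooses applicable rules, updates the data, and records on a write-only tape
whether there was a signal.

On a given input the machine has a finite, computable graph of configurations
(ignoring the write-only tape). It is therefore decidable whether some run ends,
and also whether some run ends with two signals. If $\Pi$ were universal, applying
this test to $g(x,\bar y)$ would decide whether $\phi_x(\bar y)$ is defined,
which is impossible.
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} together give the boundary.

\begin{corollary}[Neary~\cite{N09}]
The least number of neurons in a universal extended SN P system with standard
output is 4, whether the input is standard or generalised.
\end{corollary}

With generalised output the filter $\sigma_4$ is not needed.

\begin{theorem}\label{thm:three}
Theorem~\ref{thm:upper} holds with 3 neurons if standard output is replaced by
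generalised output.
\end{theorem}

\begin{proof}
Delete $\sigma_4$, which sends nothing to the other neurons. Make $\sigma_m$ the
output neuron, and let a signal be the emission of exactly $3M+h$ spikes, that
is, the use of $d=h$. We saw that this happens just at timesteps $T$ and $T+x_o$
if $C$ halts with $x_o\ge1$, and never otherwise. The run still ends exactly
when $C$ halts.
\end{proof}

\begin{corollary}[Neary~\cite{N09}]
An extended SN P system with at most 2 neurons and generalised input and output
can be simulated in non-deterministic space $O(\log n)$. Hence the least number
of neurons in a universal extended system with generalised output is 3.
\end{corollary}

\begin{proof}
Repeat the proof of Theorem~\ref{thm:lower} without $\sigma_3$. The number $N$
grows by at most $n$ however often the two neurons fire, and signals need only
be counted up to a constant. Theorem~\ref{thm:three} gives the matching upper
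bound.
\end{proof}

\section{Conclusion}

Both sides of the boundary come from counting the recipients of a spike. Between
two neurons an emitted spike has at most one recipient, so the total cannot grow
without outside help. Among three mutually connected neurons it has two.
Identity~\eqref{eq:key} turns this surplus into independent control of three
counters and a shared instruction label. The fourth neuron is needed only
because a standard output neuron fires too rarely to be one of the three.

Our construction depends on extended rules, since a jump is communicated through
the number of spikes emitted. For standard rules, where $p=1$,
Theorem~\ref{thm:lower} still shows that at least 4 neurons are necessary, but
the construction gives no upper bound.

\end{document}
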